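\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Om}{\Omega}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tN}{\widetilde N}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\var}{\varepsilon}
\newcommand{\AT}{{\rm AT}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\MS}{{\rm MS}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\cR}{\mathcal R}

\title{Twisted liftings and Ambrosio-Tortorelli $\Gamma$-limits\\ for maps into an arbitrary closed manifold}
\author{Claude}
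\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of the Ambrosio-Tortorelli functionals with $p$-growth on $W^{1,q}(\Om;N)$, for every closed manifold $N$, every bounded Lipschitz domain $\Om$, and all $1<p<\infty$, $1\le q\le\infty$. For $q<2$ it is the Mumford-Shah functional. For $q\ge2$ the surface term is the least jump area of a lifting twisted by a homomorphism $\pi_1(\Om)\to\pi_1(N)$ that can be realized on the $\lfloor q\rfloor$-skeleton of $\Om$. The limit can change at every integer $q\ge2$. An optimal lifting exists in the plane, on simply connected domains, and when $\pi_1(N)$ is finite or abelian, but not in general. This extends a theorem of Bellettini, Marziani and Scala on circle-valued maps in simply connected domains.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q20, 46T10, 58E20.

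\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary, and let $N\subset\R^\nu$ be a smooth compact connected submanifold without boundary. We study the phase-field approximation of the Mumford-Shah energy by $N$-valued maps of prescribed Sobolev regularity. Fix $1<p<\infty$, $1\le q\le\infty$, and numbers $\eta_\var\ge0$ such that
\begin{equation}\label{eta}
\eta_\var=o(\var^{p-1})\ \text{ as }\var\to0^+,\qquad\qquad \eta_\var\equiv0\ \text{ if }q<p.
\end{equation}
(When $\eta_\var>0$, finite energy forces $u\in W^{1,p}$, so nothing is lost by taking $q\ge p$.) On the domain
$$
\mathcal A_q:=\{(u,v)\in W^{1,q}(\Om;N)\times W^{1,2}(\Om)\colon 0\le v\le1\}
$$
we set
$$
\AT^q_\var(u,v):=\int_\Om(v^2+\eta_\var)|\nabla u|^p\dx+\MM_\var(v,\Om),\qquad
\MM_\var(v,O):=\int_O\Big(\var|\nabla v|^2+\frac{(1-v)^2}{4\var}\Big)\dx,
$$
and we let $\AT^q_\var:=+\infty$ on the rest of $L^1(\Om;N)\times L^1(\Om)$.

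Without the constraint $u\in N$ the $\Gamma$-limit is the Mumford-Shah functional \cite{AT90,AT92,Foc}. Bellettini, Marziani and Scala \cite{BMS1} discovered that the constraint can make the limit nonlocal. They took $N=\Sone$, $p=2$, $\eta_\var=0$. For $q=1$ they found the usual surface term $\Hn(S_u)$. For $q=2$ and simply connected $\Om$ they found instead
\begin{equation}\label{m2}
m_2[u]=\inf\{\Hn(S_\varphi)\colon\varphi\in GSBV^2(\Om),\ e^{i\varphi}=u\},
\end{equation}
and they proved that this infimum is attained. Their later paper \cite{BMS2} treats bulk terms with linear growth, again for the circle and for simply connected domains. Liftings of $BV$ maps into other manifolds are constructed in \cite{CO,CCGM}, and \cite{CDS} bounds their jump from below for double coverings and planar domains.

Here we remove all topological assumptions on $\Om$ and $N$. Let $\pi_\Om\colon\tO\to\Om$ and $\pi_N\colon\tN\to N$ be the universal coverings, with deck groups $G_\Om\cong\pi_1(\Om)$ and $G_N\cong\pi_1(N)$. Given $\rho\in\Hom(G_\Om,G_N)$, a \emph{$\rho$-lifting} of $u\colon\Om\to N$ is a measurable map $\varphi\colon\tO\to\tN$ such that, almost everywhere,
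\begin{equation}\label{equiv}
\pi_N\circ\varphi=u\circ\pi_\Om,\qquad\varphi(hx)=\rho(h)\varphi(x)\quad\text{for all }h\in G_\Om .
\end{equation}
The set of points at which $\varphi$ has no approximate limit in $\tN$ is $G_\Om$-invariant. Its projection to $\Om$ is the \emph{jump set} $S_\varphi$, and it contains $S_u$.

For $2\le k\le n$, let $\cR_k$ be the set of those $\rho$ such that, for every compact polyhedron $X\subset\Om$ with $\dim X\le k$, there is a continuous $\rho$-equivariant map $\pi_\Om^{-1}(X)\to\tN$. Equivalently, $\rho$ is induced by a continuous map from the $k$-skeleton of a triangulation of $\Om$ into $N$. For $u\in SBV^p(\Om;N)$ we define $m^{(1)}[u]:=\Hn(S_u)$ and
\begin{equation}\label{mk}
m^{(k)}[u]:=\inf\{\Hn(S_\varphi)\colon\rho\in\cR_k,\ \varphi\text{ is a $\rho$-lifting of }u\},\qquad 2\le k\le n.
\end{equation}
Finally, for $1\le k\le n$,
$$
\MS^{(k)}(u,v):=\begin{cases}\displaystyle\int_\Om|\nabla u|^p\dx+m^{(k)}[u]&\text{if }u\in SBV^p(\Om;N)\text{ and }v=1\text{ a.e.},\\[1ex]+\infty&\text{otherwise in }L^1(\Om;N)\times L^1(\Om).\end{cases}
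$$

\begin{theorem}[The local range]\label{thm1}
If $1\le q<2$, then $\AT^q_\var$ $\Gamma$-converges in $L^1$ to $\MS^{(1)}$ as $\var\to0^+$.
\end{theorem}

\begin{theorem}[The nonlocal range]\label{thm2}
If $2\le q\le\infty$ and $k:=\min\{\lfloor q\rfloor,n\}$, then $\AT^q_\var$ $\Gamma$-converges in $L^1$ to $\MS^{(k)}$ as $\var\to0^+$.
\end{theorem}

We have $m^{(1)}\le m^{(2)}\le\dots\le m^{(n)}<\infty$ on $SBV^p(\Om;N)$. The next result says exactly when there is a gap between two of these functionals.

\begin{theorem}[Dependence on $q$]\label{thm3}\
\begin{itemize}
\item[(a)] $\MS^{(1)}=\MS^{(2)}$ if and only if $N$ is simply connected.
\item[(b)] For $2\le k<k'\le n$, $\MS^{(k)}=\MS^{(k')}$ if and only if $\cR_k=\cR_{k'}$.
\item[(c)] For every $K\ge2$ there are $\Om$ and $N$ for which $\MS^{(1)},\dots,\MS^{(K+1)}$ are all different.
\end{itemize}
\end{theorem}

\begin{theorem}[Jump minimizing liftings]\label{thm4}
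The infimum in \eqref{mk} is attained for every $u\in SBV^p(\Om;N)$ and every $k\ge2$ in each of the following cases: $\Om$ is simply connected; $n=2$; $\pi_1(N)$ is finite; $\pi_1(N)$ is abelian. If $\Om\subset\R^3$ is a handlebody of genus two and $N$ is the Heisenberg nilmanifold, there is $u\in SBV^p(\Om;N)$ for which it is not attained.
\end{theorem}

We add three comments.
\begin{itemize}
\item[(i)] A $\rho$-equivariant map is a section of the bundle $(\tO\times\tN)/G_\Om\to\Om$, whose fibre $\tN$ is simply connected. Hence $\cR_2=\Hom(G_\Om,G_N)$, and the same holds for $\cR_k$ if $\pi_i(N)=0$ for $2\le i\le k-1$. Each $\cR_k$ is invariant under conjugation and contains the trivial homomorphism. The set $\cR_n$ consists of the homomorphisms induced by continuous maps $\Om\to N$.
\item[(ii)] If $\Om$ is simply connected, $\rho$-liftings are ordinary liftings. For $N=\Sone$ and $p=2$, Lemma \ref{lem:frame} shows that \eqref{mk} then reduces to \eqref{m2}. So for $n\ge2$ the two $\Gamma$-convergence theorems of \cite{BMS1} are special cases of ours.
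\item[(iii)] Sequences with bounded energy are precompact in $L^1$ (Lemma \ref{lem:AT}). Thus minimum values and almost minimizers converge when a continuous fidelity term is added.
\end{itemize}

\noindent{\bf The example of the circle.} Let $N=\Sone$, $p=2$, and let $\Om$ be arbitrary. Every $\rho$ is induced by some $w\in C^\infty(\overline\Om;\Sone)$. Subtracting a smooth $\rho$-lifting of $w$ turns the $\rho$-liftings of $u$ into the ordinary liftings of $u\overline w$. Therefore, for all $q\ge2$, the limit surface energy is
$$
\min\{m_2[u\overline w]\colon w\in C^\infty(\overline\Om;\Sone)\},
$$
where only the class of $w$ in $H^1(\Om;\Z)$ matters. The minimization in $w$ is needed. On the planar annulus $\{1<|x|<2\}$ the map $u=x/|x|$ is smooth, so its limit surface energy is zero, whereas $m_2[u]>0$.

\medskip\noindent{\bf Main difficulties of the proofs.} The lower bound in \cite{BMS1} rests on a compactness theorem for real-valued liftings, up to integer shifts on the pieces of a Caccioppoli partition (see also \cite{Fr}). We keep the idea of piecewise shifts. In our setting, however, the homomorphisms $\rho_j$ associated with a sequence $u_j$ can diverge, and the example in Theorem \ref{thm4} shows that no limit lifting need exist. We therefore pass to the limit only in the partition. On the limit partition the absence of a jump is an equation in $G_N$, and the shifts of the $j$-th map define a $\rho_j$-lifting of the \emph{limit} map $u$, whose jump is asymptotically controlled by the energy.

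For the upper bound there is no linear structure on $\tN$, and the higher homotopy groups of $N$ obstruct interpolation across the jump. We first prove that piecewise Lipschitz liftings are dense, for every target. (For spheres, \cite{BMS1} obtains a density result from the regularity theory of \cite{CL}.) We then add a skeleton of codimension two to the jump set, at no cost. The complement retracts onto a graph, and over a graph any two $\rho$-equivariant maps are homotopic. The use of generic and dual skeleta comes from the theory of Sobolev mappings \cite{Wh,Be,HL}. Coverings of the domain were used in area minimization by Brakke \cite{Br}.

\medskip\noindent{\bf Further directions.} We do not treat $p=1$. In that case bulk and surface terms interact, and the limit found in \cite{BMS2} for the circle has a different form.

\medskip\noindent{\bf Content of the paper.} Section \ref{sec:prel} contains the preliminaries. In Section \ref{sec:lift} we describe liftings with finite jump, give the example without minimizers, and state a compactness theorem, which is proved in Section \ref{sec:comp}. Section \ref{sec:gamma} contains the approximation results and the proofs of Theorems \ref{thm1}--\ref{thm4}.

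\section{Notation and preliminaries}\label{sec:prel}

We write $d$ for the geodesic distance on $N$ and on $\tN$, and $\Pi$ for the nearest point projection onto $N$. We fix $r>0$ such that $8r$ is smaller than the injectivity radius of $N$. Distinct points in a fibre of $\pi_N$ are then at distance greater than $16r$. The letter $C$ denotes constants that may change from line to line.

\subsection{Domains, polyhedra and $SBV$ maps}\label{ss:dom}

Patching the inward directions of the Lipschitz charts of $\partial\Om$ with a partition of unity gives a field $b\in C_c^\infty(\R^n;\R^n)$ such that $\Phi_t:={\rm id}+tb$ is a diffeomorphism of $\R^n$ and
\begin{equation}\label{Phi}
\Phi_t(\overline\Om)\subset\Om\qquad\text{for }0<t\le t_0 .
\end{equation}
In particular $G_\Om$ is finitely generated. The open set $\Om':=\Phi_{t_0}^{-1}(\Om)$ contains $\overline\Om$, and the inclusion $\Om\subset\Om'$ is a homotopy equivalence. So $\tO$ is the part of the universal covering $\tO'$ of $\Om'$ that lies over $\Om$.

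The letter $D$ always denotes a compact subset of $\Om$ which is a finite union of $n$-simplices. Suppose that the vertices of a triangulation of $D$ are divided into two classes, which span subcomplexes $K_0$ and $K_1$. Grouping barycentric coordinates gives the \emph{join coordinates}
$$
x=(1-\lambda)x_0+\lambda x_1,\qquad x_0\in K_0,\quad x_1\in K_1,\quad\lambda\in[0,1].
$$
The function $\lambda$ is continuous, piecewise affine, and comparable to $\dist(\cdot,K_0)$ if $K_0\neq\emptyset$. The maps $(1-\lambda)x_0$ and $\lambda x_1$ are piecewise affine, so that
\begin{equation}\label{join}
|\nabla x_0|\le C/(1-\lambda),\qquad|\nabla x_1|\le C/\lambda .
\end{equation}

For $SBV$ maps we follow \cite{AFP}. The space $SBV^p$ consists of the $SBV$ maps with $\nabla u\in L^p$ and $\Hn(S_u)<\infty$. A Caccioppoli partition of $\Om$ is a finite or countable partition $(C_i)$ with $\sum_iP(C_i,\Om)<\infty$. We use two facts from \cite[Section 4.4]{AFP}.
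\begin{itemize}
\item[(P1)] $\Hn$-a.e.\ point of $\Om$ either has density one for one piece or lies in the reduced boundary of exactly two pieces.
\item[(P2)] A sequence of Caccioppoli partitions with bounded total perimeter, each ordered by decreasing volume, has a subsequence along which every piece converges in measure to the corresponding piece of a Caccioppoli partition.
\end{itemize}

\begin{theorem}[Cortesani-Toader \cite{CT}]\label{thm:CT}
Let $z\in SBV^p(\Om;\R^L)\cap L^\infty$. There are finite unions $K_j$ of closed $(n-1)$-simplices and maps $z_j\in W^{2,\infty}(\Om\setminus K_j;\R^L)$ such that $z_j\to z$ in $L^1$, $\nabla z_j\to\nabla z$ in $L^p$, and $\limsup_j\Hn(K_j\cap D)\le\Hn(S_z)$ for every $D$.
\end{theorem}

On a given $D$ we may take $z_j$ piecewise affine and continuous off $K_j$. Indeed, triangulate $D$ with $K_j\cap D$ as a subcomplex, and interpolate $z_j$, separately in each simplex, on a fine shape-regular subdivision.

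\subsection{The Ambrosio-Tortorelli lower bound}

The following lemma is classical \cite{AT90,AT92,Foc}. We recall the argument, since we need it for all $p$ and with the two terms separated.

\begin{lemma}\label{lem:AT}
Let $O\subset\R^n$ be bounded and open and let $\var_j\to0$. Let $f_j\in W^{1,1}(O;\R^L)$ be uniformly bounded and $v_j\in W^{1,2}(O;[0,1])$, with $\int_Ov_j^2|\nabla f_j|^p\dx+\MM_{\var_j}(v_j,O)\le C$. Then $v_j\to1$ in $L^1$ and $(f_j)$ is precompact in $L^1$. If $f_j\to f$, then $f\in SBV^p(O;\R^L)$ and, for every open $O'\subset O$,
$$
\liminf_j\int_Ov_j^2|\nabla f_j|^p\dx\ge\int_O|\nabla f|^p\dx,\qquad\liminf_j\MM_{\var_j}(v_j,O')\ge\Hn(S_f\cap O').
$$
\end{lemma}

\begin{proof}
Clearly $v_j\to1$, and $\MM_{\var_j}(v_j,O)\ge\int_O(1-v_j)|\nabla v_j|\dx$. Given $t\in(0,1)$, the coarea formula yields $t_j\in(t,\frac{1+t}2)$ such that the sets $\{v_j>t_j\}$ have bounded perimeter in $O$. Apply Ambrosio's compactness and closure theorems \cite[Theorems 4.7 and 4.8]{AFP} to $f_j\chi_{\{v_j>t_j\}}$ and let $t\to1$. This gives everything except the last inequality.

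For that, fix a unit vector $e$ and consider a line parallel to $e$, together with a subsequence along which the one-dimensional energies are bounded and the slices of $f_j$ converge. If an open interval $I$ contains a jump of the slice of $f$, then $\inf_Iv_j\to0$; otherwise a subsequence of $(f_j)$ would be bounded in $W^{1,p}(I)$. Since $v_j\to1$ in measure, each jump contributes at least $2\int_0^1(1-t)\,{\rm d}t=1$ to the one-dimensional $\MM$ term. Apply Fatou's lemma to $\MM_{\var_j}+\kappa\int v_j^2|\nabla f_j|^p$ and let $\kappa\to0$. We get $\liminf_j\MM_{\var_j}(v_j,O')\ge\int_{S_f\cap O'}|\nu_f\cdot e|\,{\rm d}\Hn$. The claim follows by optimizing $e$ on disjoint open subsets of $O'$.
\end{proof}

\subsection{Twisted liftings of Sobolev maps}

We call a lifting $\varphi$ of a Sobolev map $u$ a \emph{Sobolev lifting} if $F\circ\varphi\in W^{1,1}_{\rm loc}$ and $|\nabla(F\circ\varphi)|\le{\rm Lip}(F)|\nabla u|$ for every Lipschitz function $F\colon\tN\to\R$.

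\begin{theorem}[Bethuel-Chiron \cite{BC}]
Every $W^{1,2}$ map from a ball into $N$ has a Sobolev lifting to $\tN$, which is unique up to the action of $G_N$.
\end{theorem}

If $u\in W^{1,2}(\Om;N)$, these local liftings can be continued to a Sobolev lifting $\varphi$ of $u\circ\pi_\Om$ on the simply connected space $\tO$. By uniqueness, $\varphi$ satisfies \eqref{equiv} for some $\rho$. We call $\rho$ a \emph{twist} of $u$; it is determined up to conjugation. The next lemma is in the spirit of \cite{Wh,HL}.

\begin{lemma}\label{lem:twist}
Let $2\le k\le n$. The twists of any $u\in W^{1,k}(\Om;N)$ belong to $\cR_k$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a Sobolev $\rho$-lifting of $u$, and let $X\subset\Om$ be a compact polyhedron with $\dim X\le k$. Fix $\sigma>0$ with $X+B_{3\sigma}\subset\Om$, and a small $\theta>0$. For $\delta<\sigma$ let
$$
Y_\delta:=\Big\{x\in X+B_\sigma\colon\int_{B_\delta(x)}|\nabla u|^k>\theta\delta^{n-k}\Big\},
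$$
and take a maximal $2\delta$-separated subset $\{x_1,\dots,x_M\}$ of $Y_\delta$. The balls $B_\delta(x_i)$ are disjoint, so $M\theta\delta^{n-k}$ is at most the integral of $|\nabla u|^k$ over their union. This union thus has measure $O(\delta^k)$, and by absolute continuity of the integral $M\delta^{n-k}\to0$ as $\delta\to0$. The set of $a$ for which $X+a$ meets $Y_\delta$ has measure at most $M|X+B_{2\delta}|\le CM\delta^{n-k}$. So we can fix $\delta$ and $a\in B_\sigma$ with $(X+a)\cap Y_\delta=\emptyset$.

Let $\tilde x\in\tO$ lie over $x\in X+a$, and let $\widetilde B$ be the lift of $B_\delta(x)$ through $\tilde x$. Integration along segments gives
$$
\fint_{\widetilde B}\fint_{\widetilde B}d(\varphi(y),\varphi(y'))\,{\rm d}y\,{\rm d}y'\le C\delta\fint_{B_\delta(x)}|\nabla u|\le C\theta^{1/k}.
$$
So there is $\xi\in\tN$ with $\fint_{\widetilde B}d(\varphi,\xi)\le C\theta^{1/k}$. If $\theta$ is small, $f(x):=\Pi\big(\fint_{B_\delta(x)}u\big)$ is well defined and close to $\pi_N(\xi)$. Hence $f(x)$ has a preimage $\tilde f(\tilde x)\in\tN$ with $\fint_{\widetilde B}d(\varphi,\tilde f(\tilde x))<r$. Only one preimage can have this property, so $\tilde f$ is continuous and $\rho$-equivariant over $X+a$. The translation $X\to X+a$ is homotopic in $\Om$ to the inclusion, and therefore lifts equivariantly. Composing with $\tilde f$ gives the required map over $X$.
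\end{proof}

\section{On jump minimizing twisted liftings}\label{sec:lift}

\subsection{Frames and labels}

A \emph{chart} $(Q,\tau,B,s)$ consists of:
\begin{itemize}
\item a closed cube $Q$ whose concentric open double $\widehat Q$ lies in $\Om'$, and a continuous section $\tau\colon\widehat Q\to\tO'$ of the covering;
\item a closed geodesic ball $B\subset N$ of radius $r$, and a continuous section $s\colon\widehat B\to\tN$ over the concentric open ball $\widehat B$ of radius $4r$.
\end{itemize}
A \emph{frame} for $u\in SBV^p(\Om;N)$ is a Caccioppoli partition $(C_i)$ of $\Om$ together with charts $(Q_i,\tau_i,B_i,s_i)$, taken from a finite list, such that $C_i\subset Q_i$ and $u(C_i)\subset B_i$ up to null sets. We write $y_i$ for the centre of $B_i$. A homomorphism $\rho$ and a family of \emph{labels} $g=(g_i)\subset G_N$ define a $\rho$-lifting of $u$ by
$$
\varphi_{\rho,g}(h\tau_i(x)):=\rho(h)\,g_i\,s_i(u(x)),\qquad x\in C_i,\ h\in G_\Om .
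$$

For $i\ne l$ let $I_{il}:=(\Om\cap\partial^*C_i\cap\partial^*C_l)\setminus S_u$. We call $i$ and $l$ \emph{adjacent} if $\Hn(I_{il})>0$. In this case $Q_i$ meets $Q_l$ and $B_i$ meets $B_l$, so $B_l\subset\widehat B_i$. Hence there are $b_{il}\in G_\Om$ and $a_{il}\in G_N$ such that
$$
\tau_l=b_{il}\tau_i\ \text{ on }\widehat Q_i\cap\widehat Q_l,\qquad s_l=a_{il}s_i\ \text{ on }B_l .
$$
With each adjacent pair we associate the equation
\begin{equation}\tag{$E_{il}$}
g_l\,a_{il}=\rho(b_{il})\,g_i .
\end{equation}

\begin{lemma}\label{lem:frame}
Let $u\in SBV^p(\Om;N)$.
\begin{itemize}
\item[(a)] There is a frame for $u$ with finitely many pieces.
\item[(b)] For any frame, any $\rho$ and any labels,
\begin{equation}\label{jump}
\Hn(S_{\varphi_{\rho,g}})=\Hn(S_u)+\sum_{i<l,\ (E_{il})\text{ fails}}\Hn(I_{il})<\infty .
\end{equation}
\item[(c)] Every $\rho$-lifting $\varphi$ of $u$ with $\Hn(S_\varphi)<\infty$ equals $\varphi_{\rho,g}$ for some frame and some labels.
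\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover $N$ with finitely many small Euclidean balls. By the coarea formula their radii can be chosen so that their preimages under $u$ have finite perimeter. Make these preimages disjoint and intersect them with the cubes of a fine grid.

(b) By (P1) it suffices to consider two kinds of points $x\notin S_u$. If $x$ has density one for some $C_i$, then $\varphi_{\rho,g}$ has an approximate limit at $\tau_i(x)$. If $x\in I_{il}$ and $y$ is the approximate limit of $u$ at $x$, then the approximate limits of $\varphi_{\rho,g}\circ\tau_l$ from $C_l$ and from $C_i$ are $g_la_{il}s_i(y)$ and $\rho(b_{il})g_is_i(y)$. They coincide if and only if $(E_{il})$ holds.

(c) Let $(A_\alpha)$ be a finite frame. Split $A_\alpha$ into the sets on which $\varphi\circ\tau_\alpha=g\,s_\alpha(u)$, for $g\in G_N$. The sheets $g\,s_\alpha(B_\alpha)$ are at uniformly positive distance from each other. So the essential boundary in $\Om$ of each of these sets lies in the union of $S_\varphi$ and the essential boundary of $A_\alpha$. By Federer's criterion \cite[4.5.11]{Fed} the sets have finite perimeter. A point lies in at most two of their reduced boundaries, so they form a Caccioppoli partition.
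\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $V\subset\Om$ be a finite union of open balls. There is $c(V)>0$ with the following property. If $u$ is continuous in $V$ and has a $\rho$-lifting $\varphi$ with $\Hn(S_\varphi\cap V)<c(V)$, then $u|_V$ has a continuous $\rho$-lifting on $\pi_\Om^{-1}(V)$.
\end{lemma}

\begin{proof}
Let $\widetilde B$ be a lift of one of the balls, and write $\varphi=g\psi$ on $\widetilde B$, where $\psi$ is a continuous lifting and $g\colon\widetilde B\to G_N$. As in Lemma \ref{lem:frame}(c), the level sets of $g$ have total perimeter at most $2c(V)$. By the relative isoperimetric inequality, if $c(V)$ is small, one of them fills $\widetilde B$ up to a set of measure $Cc(V)^{n/(n-1)}$. Thus exactly one continuous lifting on $\widetilde B$ agrees with $\varphi$ outside such a small set. If $c(V)$ is small compared with the volumes of the nonempty pairwise intersections of the balls, these continuous liftings agree on overlaps. By uniqueness, the resulting map is $\rho$-equivariant.
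\end{proof}

\subsection{An example without minimizers}\label{ss:ex}

Let $N$ be the quotient of the real Heisenberg group by its integer lattice. Then $\tN$ is diffeomorphic to $\R^3$, so every homomorphism is admissible in \eqref{mk}. The group $G_N$ is generated by $\mathsf x,\mathsf y,\mathsf z$, where $\mathsf z=[\mathsf x,\mathsf y]$ is central. The conjugates of $\mathsf x^m\mathsf z^t$ are the elements $\mathsf x^m\mathsf z^{t'}$ with $t'\equiv t \pmod m$.

Let $\Om\subset\R^3$ be a smooth handlebody of genus two, so that $G_\Om$ is free on two generators $h_1,h_2$. Let $W_1,W_2$ be thin open slabs around the two meridian discs, with disjoint closures, and let $W_0:=\Om\setminus\overline{W_1\cup W_2}$. These three sets are simply connected. Fix two points $\bar y\ne\bar y'$ in $N$. For $j\ge1$ put $t_j:=(3^j-1)/2$, and choose a smooth loop $c_j$ in $N\setminus\{\bar y,\bar y'\}$ in the free homotopy class of $\mathsf x^{3^j}\mathsf z^{t_j}$.

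Inductively, choose a smooth embedded loop $\gamma_j\subset\Om$ in the free homotopy class of $h_1^{3^j}h_2$, and a closed tubular neighbourhood $T_j\subset\Om$ of $\gamma_j$ that is disjoint from the previous tubes. This is possible because loops can be pushed off finitely many tubes. On $T_j$ let $u$ be the projection onto $\gamma_j$ followed by $c_j$. Take the radius $r_j\le2^{-j}$ of $T_j$ so small that $\mathcal H^2(\partial T_j)+\int_{T_j}|\nabla u|^p\dx\le2^{-j}$. Outside the tubes, let $u=\bar y$ in $W_0$ and $u=\bar y'$ in $W_1\cup W_2$.

Then $u\in SBV^p(\Om;N)$. Up to an $\mathcal H^2$-null set, $S_u$ is the union of the interfaces of the Caccioppoli partition formed by the $T_j$ and the three sets $W_i\setminus\bigcup_jT_j$. For every $\rho$, the restriction of $u$ to $T_j$, or to $\gamma_j$, has a continuous $\rho$-lifting if and only if
\begin{equation}\label{conj}
\rho(h_1)^{3^j}\rho(h_2)\quad\text{is conjugate to}\quad\mathsf x^{3^j}\mathsf z^{t_j}.
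\end{equation}

Define $\rho_M(h_1):=\mathsf x$ and $\rho_M(h_2):=\mathsf z^{t_M}$. Since $t_M\equiv t_j\pmod{3^j}$ for $j\le M$, condition \eqref{conj} holds for these $j$. Lift $u$ continuously over $T_1,\dots,T_M$, and continuously off one cross-section over each remaining tube. Outside the tubes use $\rho_M$-equivariant maps that are constant on each component of $\pi_\Om^{-1}(W_i)$. This $\rho_M$-lifting has jump area at most $\mathcal H^2(S_u)+\sum_{j>M}\pi r_j^2$. Hence $m^{(k)}[u]=\mathcal H^2(S_u)$ for $k=2,3$.

Suppose that a $\rho$-lifting attains this value. Its jump set is then negligible in the interior of every tube. By Lemma \ref{lem:rigid}, applied to a chain of balls along $\gamma_j$, condition \eqref{conj} holds for all $j$. Reading it for $j=1,2$ in the abelianization $\Z^2$ gives $\rho(h_1)=\mathsf x\mathsf z^{s}$ and $\rho(h_2)=\mathsf z^t$ for some $s,t\in\Z$. Now \eqref{conj} says that $t\equiv t_j\pmod{3^j}$. So $3^j$ divides $2t+1$ for every $j$, which is impossible.

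\subsection{The main result on sequences of liftings}

In view of the example, the following theorem does not produce a limit lifting. It produces liftings of the limit map, all on one frame.

\begin{theorem}[Compactness and lower semicontinuity]\label{thm:comp}
Let $\var_j\to0$ and $(u_j,v_j)\in\mathcal A_2$ satisfy
$$
\int_\Om v_j^2|\nabla u_j|^p\dx+\MM_{\var_j}(v_j,\Om)\le C,\qquad u_j\to u\ \text{ in }L^1 .
$$
Let $\rho_j$ be a twist of $u_j$, and put $\ell:=\liminf_j\MM_{\var_j}(v_j,\Om)$. Then $u\in SBV^p(\Om;N)$, and there are a subsequence, a frame for $u$ and labels $g^j=(g^j_i)_i$ with the following properties.
\begin{itemize}
\item[(a)] For each adjacent pair, $(\rho_j,g^j)$ either satisfies $(E_{il})$ for all large $j$ or violates it for all large $j$.
\item[(b)] If $\mathcal F$ is the set of pairs $i<l$ of the second kind, then
$$
\lim_j\Hn(S_{\varphi_{\rho_j,g^j}})=\Hn(S_u)+\sum_{(i,l)\in\mathcal F}\Hn(I_{il})\le\ell .
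$$
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

By Lemma \ref{lem:AT}, $u\in SBV^p(\Om;N)$ and $v_j\to1$. Passing to a subsequence, we may assume that the measures $\MM_{\var_j}(v_j,\cdot)$ converge weakly$^*$ in $\Om$ to a measure $\mu$ with $\mu(\Om)\le\ell$. Let $\varphi_j$ be a Sobolev $\rho_j$-lifting of $u_j$.

\medskip\noindent\emph{Step 1: the frame.} Take a finite frame $(A_\alpha)$ for $u$. Let $\chi\colon[0,\infty)\to[0,1]$ be Lipschitz, with $\chi=1$ on $[0,2r]$ and $\chi=0$ on $[3r,\infty)$, and let $\zeta(t):=\min\{1,(4t-1)^+\}$. For $g\in G_N$ define
$$
f_{j,\alpha,g}(x):=\chi\big(d(\varphi_j(\tau_\alpha(x)),\,g\,s_\alpha(y_\alpha))\big),\qquad x\in\widehat Q_\alpha\cap\Om .
$$
These are Sobolev functions with $|\nabla f_{j,\alpha,g}|\le C|\nabla u_j|$. For fixed $j$ and $\alpha$, the sets $\{f_{j,\alpha,g}>0\}$ are pairwise disjoint. Therefore
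$$
\sum_{\alpha,g}\int_{\widehat Q_\alpha\cap\Om}\big|\nabla\big(\zeta(v_j)f_{j,\alpha,g}\big)\big|\dx\le C\int_{\{v_j>1/4\}}|\nabla u_j|\dx+C\int_\Om(1-v_j)|\nabla v_j|\dx\le C .
$$
By the coarea formula there are $t_j\in(0,1)$ such that the disjoint sets
$$
A_{j,\alpha,g}:=A_\alpha\cap\{\zeta(v_j)f_{j,\alpha,g}>t_j\}
$$
have total perimeter in $\Om$ bounded independently of $j$. They cover $\{v_j\ge\frac12,\ d(u_j,u)\le r\}$, so the measure of the remaining part of $\Om$ tends to zero.

Add this remainder as a further piece, order the pieces by volume, and apply (P2). Discard the null pieces of the limit partition and call the others $C_i$. After a diagonal extraction, $C_i$ is the limit in measure of sets $A_{j,\alpha(i),g_i^j}$, with $\alpha(i)$ independent of $j$. (For the finitely many $j$ for which this leaves $g_i^j$ undefined, put $g^j_i:=1$.) Give $C_i$ the chart of $A_{\alpha(i)}$. This is a frame for $u$.

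On $A_{j,\alpha(i),g_i^j}$ the map $(g_i^j)^{-1}\varphi_j\circ\tau_i$ stays within $3r$ of $s_i(y_i)$, so it equals $s_i\circ u_j$. Hence
\begin{equation}\label{convi}
(g_i^j)^{-1}\varphi_j\circ\tau_i\to s_i\circ u\qquad\text{in measure on }C_i .
\end{equation}
There are countably many adjacent pairs, so one more diagonal extraction gives (a). Since $\sum_{i<l}\Hn(I_{il})<\infty$, the equality in (b) follows from \eqref{jump} and dominated convergence.

\medskip\noindent\emph{Step 2: the cost of a violated equation.} Let $(i,l)\in\mathcal F$ and put $O:=\widehat Q_i\cap\Om$. Lemma \ref{lem:AT} applies in $O$ to $f_j:=f_{j,\alpha(i),g_i^j}$. Let $f$ be the $L^1$-limit of a subsequence. By \eqref{convi}, $f=1$ a.e.\ in $C_i$.

In $C_l\cap O$ we have $\varphi_j\circ\tau_i=\rho_j(b_{il})^{-1}\varphi_j\circ\tau_l$. Put $\hat g_j:=\rho_j(b_{il})^{-1}g_l^ja_{il}$. By \eqref{convi} for the index $l$, outside a subset of $C_l\cap O$ of vanishing measure the point $\varphi_j(\tau_i(x))$ is within $r$ of $\hat g_js_i(u(x))$, and hence within $4r$ of $\hat g_js_i(y_i)$. As $(E_{il})$ fails, $\hat g_j\ne g_i^j$ for large $j$. So $\varphi_j(\tau_i(x))$ is at distance at least $12r$ from $g_i^js_i(y_i)$. Thus $f=0$ a.e.\ in $C_l\cap O$, and $I_{il}\subset S_f$.

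By Lemma \ref{lem:AT}, $\mu(\overline{O'})\ge\Hn(S_f\cap O')$ for every open $O'\Subset O$. By regularity of the two measures, $\mu(I_{il})\ge\Hn(I_{il})$. The same argument applied to $(u_j)$ gives $\mu(S_u)\ge\Hn(S_u)$. The sets $S_u$ and $I_{il}$, $i<l$, are pairwise disjoint, so summing gives the inequality in (b). \qed

\section{$\Gamma$-convergence for $N$-valued maps}\label{sec:gamma}

\subsection{Density and approximation results}

A map on $D$ is \emph{piecewise Lipschitz} if it is Lipschitz in the interior of each $n$-simplex of some triangulation. We then write $J$ for the union of the interior $(n-1)$-faces on which its two traces are not identical. We use the same terms for equivariant maps on $\pi_\Om^{-1}(D)$, with $J\subset D$.

\begin{prop}[Density]\label{prop:dens}
Let $u\in SBV^p(\Om;N)$, and let $D\subset\Om$ and $\kappa>0$ be given.
\begin{itemize}
\item[(a)] There is a piecewise Lipschitz map $u'\colon D\to N$ with $\Hn(J_{u'})\le\Hn(S_u)+\kappa$ and
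\begin{equation}\label{close}
\|u'-u\|_{L^1(D)}+\|\nabla u'-\nabla u\|_{L^p(D)}\le\kappa .
\end{equation}
\item[(b)] Let $\varphi$ be a $\rho$-lifting of $u$ with $\Hn(S_\varphi)<\infty$. There is a map $u'\colon D\to N$ which satisfies \eqref{close} and has a piecewise Lipschitz $\rho$-lifting $\varphi'$ with $\Hn(J_{\varphi'})\le\Hn(S_\varphi)+\kappa$.
\end{itemize}
\end{prop}

\begin{proof}
We prove (b). Write $\varphi=\varphi_{\rho,g}$ by Lemma \ref{lem:frame}(c). By \eqref{jump}, replacing $g_i$ with $1$ for all $i>M$ increases the jump area by at most $\sum_{i>M}P(C_i,\Om)$, which is small for large $M$. After merging the pieces with the same chart and label, we may therefore assume that the frame is finite.

\medskip\noindent\emph{Step 1: embedding.} The manifold $E:=(\tO'\times\tN)/G_\Om$, where $h$ acts by $(h,\rho(h))$, is a covering space of $\Om'\times N$. Let $P_1,P_2$ be its projections to $\Om'$ and $N$. The $\rho$-liftings of $u$ correspond to the maps $\sigma\colon\Om\to E$ with $P_1\sigma={\rm id}$ and $P_2\sigma=u$. For our $\varphi$ we have $\sigma(x)=[\tau_i(x),g_is_i(u(x))]$ on $C_i$, so the image of $\sigma$ is relatively compact.

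Choose a smooth proper embedding $\iota_0$ of $E$ in a Euclidean space, and let $\iota:=(P_2,\iota_0)\colon E\to\R^L$. For $\xi\in\R^L$ we denote by $\xi'\in\R^\nu$ its first block. On each of the finitely many pieces, $z:=\iota\circ\sigma$ is a smooth function of $(x,u(x))$. Hence $z\in SBV^p(\Om;\R^L)\cap L^\infty$, with $z'=u$ and $S_z\subset S_\varphi$.

The graph of $z$ lies in a compact subset $\mathcal K$ of the embedded manifold $\{(P_1e,\iota e)\colon e\in E\}$. For $(x,\xi)$ near $\mathcal K$, take its nearest point $e$ on this manifold, and let $\varpi(x,\xi)\in E$ be the point close to $e$ that lies over $(x,\Pi(\xi'))$. For some $\theta>0$ this defines a smooth map on $\{\dist(\cdot,\mathcal K)<4\theta\}$, with
$$
P_1\varpi(x,\xi)=x,\qquad P_2\varpi(x,\xi)=\Pi(\xi').
$$
Fix a Lipschitz, piecewise affine function $\beta$ on $\R^n\times\R^L$ with $|\beta-\dist(\cdot,\mathcal K)|\le\theta/2$.

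\medskip\noindent\emph{Step 2: removing the points far from the constraint.} Let $z_j,K_j$ be given by Theorem \ref{thm:CT}, with $z_j$ piecewise affine on $D$. The functions $\beta_j(x):=\beta(x,z_j(x))$ are piecewise affine on $D$ and continuous off $K_j$. The sets $F_j:=\{x\in D\colon\beta_j>\theta\}$ lie in $\{|z_j-z|>\theta/2\}$, so $|F_j|\to0$. Moreover $|\nabla\beta_j|\le C(1+|\nabla z_j|)$ is equi-integrable, so $\int_{F_j}|\nabla\beta_j|\dx\to0$. By the coarea formula there are $t_j\in(\theta,2\theta)$ such that
$$
L_j:=\{x\in{\rm int}\,D\setminus K_j\colon\beta_j(x)=t_j\}\qquad\text{satisfies}\qquad\Hn(L_j)\to0 .
$$
Fix a cubical grid so fine that the cubes meeting $D$ lie in $\Om$, for every translate of the grid. Averaging over translations, we find a translate whose $(n-1)$-skeleton $Y_j$ satisfies $\Hn(Y_j\cap F_j)\le C|F_j|\to0$. Choose a section $\tau_Q$ over each cube $Q$ of this translate, and a point $\tilde y\in\tN$. Define on $D$
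$$
\sigma_j(x):=\begin{cases}\varpi(x,z_j(x))&\text{if }\beta_j(x)<t_j,\\ [\tau_Q(x),\tilde y]&\text{if }\beta_j(x)>t_j\text{ and }x\in Q.\end{cases}
$$
All the sets involved are polyhedral, so $\sigma_j$ corresponds to a piecewise Lipschitz $\rho$-lifting $\varphi_j$ of $u_j:=P_2\sigma_j$. Up to a null set, $J_{\varphi_j}\subset(K_j\cap D)\cup L_j\cup(Y_j\cap F_j)$. Hence $\limsup_j\Hn(J_{\varphi_j})\le\Hn(S_\varphi)$.

On $\{\beta_j>t_j\}\subset F_j$ the map $u_j$ is constant. Elsewhere $u_j=\Pi(z_j')$ and $\nabla u_j=D\Pi(z_j')\nabla z'_j$, with $D\Pi(z_j')$ uniformly bounded. Since $D\Pi(u)\nabla u=\nabla u$ a.e., we get $u_j\to u$ in $L^1(D)$ and $\nabla u_j\to\nabla u$ in $L^p(D)$. This proves (b).

For (a), repeat the argument with $E=\Om'\times N$ and $\sigma(x)=(x,u(x))$. No grid is needed in this case.
\end{proof}

\begin{lemma}[A reference map]\label{lem:ref}
Let $2\le k\le n$ and $\rho\in\cR_k$. There are a compact polyhedron $Z\subset D$ of dimension at most $n-k-1$ and a locally Lipschitz map $w\colon D\setminus Z\to N$ which has a continuous $\rho$-lifting and satisfies $|\nabla w|\le C/\dist(\cdot,Z)$. If $k=n$, then $Z=\emptyset$ and $w$ is Lipschitz.
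\end{lemma}

\begin{proof}
Triangulate $D$, and let $K_1$ be the $k$-skeleton. There is a continuous map $f\colon K_1\to N$ with a continuous $\rho$-lifting. Maps uniformly close to $f$ have one as well, so we may take $f$ Lipschitz. In the barycentric subdivision, let $Z=K_0$ be spanned by the barycentres of the simplices of dimension greater than $k$. In join coordinates, set $w(x):=f(x_1)$. The gradient bound follows from \eqref{join}. The retraction $x\mapsto x_1$ is homotopic to the identity of $D\setminus Z$ along segments, so it lifts equivariantly, and $w$ has a continuous $\rho$-lifting.
\end{proof}

\begin{prop}[Closing the jump]\label{prop:close}
Let $k:=\min\{\lfloor q\rfloor,n\}$ and let $u'\colon D\to N$ be piecewise Lipschitz. If $k=1$, put $J:=J_{u'}$. If $k\ge2$, assume that $u'$ has a piecewise Lipschitz $\rho$-lifting $\varphi'$ with $\rho\in\cR_k$, and put $J:=J_{\varphi'}$.

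Then there are a set $\Sigma\subset D$, which is the union of $J$ and a compact polyhedron of dimension $n-2$, and constants $C_0,C$ with the following property. For $0<\delta<\frac14$ there is $U_\delta\in W^{1,q}({\rm int}\,D;N)$ such that
$$
U_\delta=u'\ \text{ outside }\ \Sigma_\delta:=\{x\in D\colon\dist(x,\Sigma)\le C_0\delta\},\qquad\|\nabla U_\delta\|_{L^q(\Sigma_\delta)}\le C\delta^{\frac1q-1}.
$$
If $k\ge2$, then $U_\delta$ has a Sobolev $\rho$-lifting.
\end{prop}

\begin{proof}
\emph{Step 1: a homotopy over a graph.} Let $T$ be a triangulation of $D$ such that $u'$ (and $\varphi'$) is Lipschitz in each open $n$-simplex and $J$ is a subcomplex. If $k\ge2$, take $w$ and $Z$ from Lemma \ref{lem:ref}, and refine $T$ so that $Z$ is a subcomplex too. Let $T^{n-2}$ be the $(n-2)$-skeleton and $\Sigma:=J\cup T^{n-2}$.

In the barycentric subdivision of $T$ take $K_0=\Sigma$, and let $K_1=\Lambda$ be spanned by the remaining vertices. These are barycentres of simplices of dimension $n$ or $n-1$, so $\Lambda$ is a graph. The map $u'$ (and $\varphi'$) is continuous off $\Sigma$, and in particular it is Lipschitz over $\Lambda$.

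If $k\ge2$, both $\varphi'$ and the lifting of $w$ are Lipschitz and $\rho$-equivariant over $\Lambda$. We join them by an equivariant Lipschitz homotopy. Over a vertex we use a geodesic of $\tN$. Over an edge we have to fill a Lipschitz loop in $\tN$, which is possible since $\tN$ is simply connected. Projecting to $N$ gives a Lipschitz map
$$
\Theta\colon\Lambda\times[0,1]\to N,\qquad\Theta(\cdot,0)=w,\quad\Theta(\cdot,1)=u'.
$$

If $k=1$, put $Z:=T^{n-2}$, and let $\Lambda_0\supset\Lambda$ be the graph spanned by all barycentres outside $Z$. As $N$ is connected, $u'|_\Lambda$ extends to a Lipschitz map on $\Lambda_0$. Let $w$ be its composition with the join retraction $D\setminus Z\to\Lambda_0$. Then $|\nabla w|\le C/\dist(\cdot,Z)$ and $w=u'$ on $\Lambda$, and we take $\Theta$ independent of the second variable.

In both cases $Z\subset\Sigma$, and either $w$ is Lipschitz or $Z$ has codimension at least $k+1>q$. So $\nabla w\in L^q(D)$.

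\medskip\noindent\emph{Step 2: the construction.} Use the join coordinates of $(\Sigma,\Lambda)$, and write $[x,t]:=(1-t)x_0+tx_1$. Define
$$
U_\delta(x):=\begin{cases}
w([x,\lambda/\delta])&\text{if }0\le\lambda\le\delta,\\
\Theta(x_1,\lambda/\delta-1)&\text{if }\delta\le\lambda\le2\delta,\\
u'\big([x,\,1-(1-3\delta)(\lambda/\delta-2)]\big)&\text{if }2\delta\le\lambda\le3\delta,\\
u'(x)&\text{if }\lambda\ge3\delta .
\end{cases}
$$
The definitions agree at $\lambda=\delta,2\delta,3\delta$, and $u'$ is evaluated only at points outside $\Sigma$. The map $\Psi(x):=[x,\lambda/\delta]=(1-\lambda/\delta)x_0+\delta^{-1}\lambda x_1$ is continuous on $\{\lambda\le\delta\}$ and satisfies $|\nabla\Psi|\le C/\delta$. It is the identity on $\Sigma$ and sends no other point to $\Sigma$. Hence $U_\delta$ is locally Lipschitz on $D\setminus Z$. Choose $C_0$ so that $\{\lambda\le3\delta\}\subset\Sigma_\delta$, and note that $|\Sigma_\delta|\le C\delta$.

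On $\{\lambda\ge\delta/2\}$ we have $|\nabla U_\delta|\le C/\delta$, by \eqref{join} and because $\nabla w$ is bounded on $\{\lambda\ge1/2\}$. If $w$ is Lipschitz, this bound holds everywhere, which settles the case $q=\infty$.

Let $q<\infty$. In an $n$-simplex with $m+1$ vertices in $\Lambda$, the volume element is a constant times $\lambda^m(1-\lambda)^{n-1-m}\,{\rm d}\lambda\,{\rm d}x_0\,{\rm d}x_1$. The substitution $t=\lambda/\delta\le\frac12$ therefore gives
$$
\int_{\{\lambda\le\delta/2\}}|\nabla U_\delta|^q\dx\le C\delta^{-q}\int_{\{\lambda\le\delta/2\}}|\nabla w|^q\circ\Psi\dx\le C\delta^{1-q}\int_D|\nabla w|^q\dx .
$$
This proves the gradient estimate. Since $\Hn(Z)=0$, it follows that $U_\delta\in W^{1,q}$. For $k\ge2$ the four formulas lift equivariantly and give a Sobolev $\rho$-lifting.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Put $k:=\min\{\lfloor q\rfloor,n\}$.

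\medskip\noindent\emph{Step 1: lower bound.} Let $(u_j,v_j)\to(u,v)$ in $L^1$. We may assume that $\AT^q_{\var_j}(u_j,v_j)$ has a finite limit. By Lemma \ref{lem:AT}, $v=1$, $u\in SBV^p(\Om;N)$, and the lower limit of the bulk terms is at least $\int_\Om|\nabla u|^p\dx$. It remains to show that
$$
\liminf_j\MM_{\var_j}(v_j,\Om)\ge m^{(k)}[u].
$$
For $k=1$ this is again Lemma \ref{lem:AT}. For $k\ge2$ the twists $\rho_j$ of $u_j$ lie in $\cR_k$, by Lemma \ref{lem:twist}. So the maps $\varphi_{\rho_j,g^j}$ of Theorem \ref{thm:comp} are competitors in \eqref{mk}, and part (b) of that theorem gives the inequality.

\medskip\noindent\emph{Step 2: upper bound.} Let $u\in SBV^p(\Om;N)$, $0<t\le t_0$ and $\kappa>0$. By \eqref{Phi} we can choose $D$ with $\Phi_t(\overline\Om)\subset{\rm int}\,D$. If $k\ge2$, choose $\rho\in\cR_k$ and a $\rho$-lifting of $u$ with jump area at most $m^{(k)}[u]+\kappa$. Propositions \ref{prop:dens} and \ref{prop:close} provide $u'$, $J$, $\Sigma$ and $U_\delta$, with \eqref{close} and $\Hn(J)\le m^{(k)}[u]+2\kappa$.

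Take $\delta=\delta_\var:=\max\{\var^2,(\var\,\eta_\var^{1/(p-1)})^{1/2}\}$. By \eqref{eta}, $\delta/\var\to0$ and $\eta_\var\delta^{1-p}\to0$. We use the standard profile
$$
v_\var(x):=1-\exp\Big(-\frac{(\dist(x,\Sigma)-C_0\delta)^+}{2\var}\Big),
$$
which vanishes on $\Sigma_\delta$. The volume $\omega(s)$ of $\{x\in D\colon\dist(x,\Sigma)\le s\}$ satisfies $\omega(s)\le2s\Hn(J)+Cs^2$ for all $s>0$. Hence
$$
\MM_\var(v_\var,D)\le\frac{\omega(C_0\delta)}{4\var}+\frac1{2\var}\int_0^\infty e^{-s}\,\omega(C_0\delta+\var s)\,{\rm d}s\le\Hn(J)+o(1).
$$
If $\eta_\var>0$, then $p\le q$, and H\"older's inequality gives $\int_{\Sigma_\delta}|\nabla U_\delta|^p\dx\le C\delta^{1-p}$. So in all cases
$$
\int_D(v_\var^2+\eta_\var)|\nabla U_\delta|^p\dx\le(1+\eta_\var)\int_D|\nabla u'|^p\dx+C\eta_\var\delta^{1-p}.
$$
The pairs $(U_\delta\circ\Phi_t,v_\var\circ\Phi_t)$ belong to $\mathcal A_q$ and converge in $L^1$ to $(u'\circ\Phi_t,1)$. Since $\nabla\Phi_t={\rm Id}+O(t)$, a change of variables gives
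$$
\limsup_{\var\to0}\AT_\var^q(U_\delta\circ\Phi_t,v_\var\circ\Phi_t)\le(1+O(t))\Big(\big(\|\nabla u\|_{L^p(\Om)}+\kappa\big)^p+m^{(k)}[u]+2\kappa\Big),
$$
where $O(t)$ depends only on $\Om$ and $p$. As $t,\kappa\to0$ we have $u'\circ\Phi_t\to u$ in $L^1$. The upper $\Gamma$-limit is lower semicontinuous, so its value at $(u,1)$ is at most $\MS^{(k)}(u,1)$. \qed

\begin{remark}\rm
For $q=\infty$ the recovery maps are Lipschitz near $\overline\Om$, and they can be mollified and projected onto $N$. So $\MS^{(n)}$ is also the $\Gamma$-limit on $C^\infty(\overline\Om;N)$. Moreover, both steps keep track of the twist. If $q\ge2$ and $\mathcal A_q$ is restricted to the maps with twist in a nonempty conjugation-invariant set $\cR\subset\cR_k$, then Theorem \ref{thm2} holds with $\cR$ in place of $\cR_k$ in \eqref{mk}.
\end{remark}

\subsection{Proof of Theorem \ref{thm3}}

The ``if'' parts of (a) and (b) follow from the definitions.

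(a) Let $c\colon\Sone\to N$ be smooth and not contractible, and assume $0\in\Om$. Let $x'\in\R^2$ denote the first two coordinates of $x$. Put $u_\delta(x):=c(x'/|x'|)$ for $|x'|>\delta$, and let $u_\delta$ be constant elsewhere. Then $u_\delta\in SBV^p(\Om;N)$ and $m^{(1)}[u_\delta]\le C\delta$. Take a small circle around $\{x'=0\}$ inside a ball of $\Om$, and cover it with a finite union $V\subset\Om$ of balls that stay away from $\{x'=0\}$. The circle lifts to a closed loop in $\tO$. So for small $\delta$ the map $u_\delta|_V$ has no continuous $\rho$-lifting, for any $\rho$. Lemma \ref{lem:rigid} gives $m^{(2)}[u_\delta]\ge c(V)$.

(b) Let $\rho\in\cR_k\setminus\cR_{k'}$. Take $D$ with $\Phi_{t_0}(\overline\Om)\subset{\rm int}\,D$, and let $w$, $Z$ and the join coordinate $\lambda$ be as in Lemma \ref{lem:ref} and its proof. Put $Z':=\Phi_{t_0}^{-1}(Z)$ and $O_\delta:=\Om\cap\Phi_{t_0}^{-1}(\{\lambda<\delta\})$. Let $u_\delta:=w\circ\Phi_{t_0}$ outside $O_\delta$, and let $u_\delta$ equal a fixed constant in $O_\delta$. Then $u_\delta\in SBV^p(\Om;N)$.

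Outside $O_\delta$ use the continuous $\rho$-lifting of $w\circ\Phi_{t_0}$. In $O_\delta$ use a fixed $\rho$-lifting $\psi$ of the constant map with $\Hn(S_\psi)<\infty$, which exists by Lemma \ref{lem:frame}. This gives
$$
m^{(k)}[u_\delta]\le C\delta^k+\Hn(S_\psi\cap O_\delta)\to0\qquad\text{as }\delta\to0 .
$$
Since $Z'$ has codimension at least three and $G_\Om$ is finitely generated, there is a connected finite union of balls $V\Subset\Om\setminus Z'$ such that $\pi_1(V)\to\pi_1(\Om)$ is onto. Then $\pi_\Om^{-1}(V)$ is connected. For small $\delta$, the map $u_\delta|_V$ has a continuous $\rho$-lifting. If $m^{(k')}[u_\delta]<c(V)$, then by Lemma \ref{lem:rigid} it also has a continuous $\rho'$-lifting with $\rho'\in\cR_{k'}$. The two liftings differ by an element of $G_N$, so $\rho$ is conjugate to $\rho'$. This contradicts $\rho\notin\cR_{k'}$. Hence $m^{(k')}[u_\delta]\ge c(V)$.

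(c) Let $N:=\RP^2\times\dots\times\RP^K$, and let $\Om$ be a tubular neighbourhood of a smoothly embedded $\RP^{K+1}\subset\R^{2K+2}$. For $2\le k\le K$, let $\rho_k$ send the generator of $G_\Om=\Z/2$ to the generator of $\pi_1(\RP^k)$. As $\mathbb S^k$ is $(k-1)$-connected, $\rho_k\in\cR_k$. The inclusion $\RP^{k+1}\subset\RP^{K+1}\subset\Om$ is homotopic to a map into a compact polyhedron of dimension $k+1$. If $\rho_k$ belonged to $\cR_{k+1}$, we would obtain a continuous odd map $\mathbb S^{k+1}\to\mathbb S^k$, against the Borsuk-Ulam theorem. So $\cR_2\supsetneq\cR_3\supsetneq\dots\supsetneq\cR_{K+1}$, and (a) and (b) apply. \qed

\subsection{Proof of Theorem \ref{thm4}}

The last assertion was proved in Section \ref{ss:ex}. For the others, take a recovery sequence $(u_j,v_j)$ for $u$ in Theorem \ref{thm2}, with $q=k$ and $\eta_\var=0$. By Lemma \ref{lem:AT}, $\limsup_j\MM_{\var_j}(v_j,\Om)\le m^{(k)}[u]$. Apply Theorem \ref{thm:comp}; by Lemma \ref{lem:twist}, $\rho_j\in\cR_k$. Let $\mathcal E$ be the system of those equations $(E_{il})$ that $(\rho_j,g^j)$ satisfies for large $j$. We view $\mathcal E$ as a graph on the set of indices. By \eqref{jump} and Theorem \ref{thm:comp}(b), it suffices to find one $j$ and labels $g$ such that $(\rho_j,g)$ solves all of $\mathcal E$.

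\medskip\noindent\emph{Case 1: $G_N$ is finite.} Then $\Hom(G_\Om,G_N)$ is finite. Along a diagonal subsequence, $\rho_j$ and each $g_i^j$ are eventually constant. Their limits solve $\mathcal E$.

\medskip\noindent\emph{Case 2: $G_N$ is abelian.} For a given $\rho$, the system reads $g_l-g_i=\rho(b_{il})-a_{il}$. It is solvable if and only if $\rho(b_\gamma)=a_\gamma$ for every cycle $\gamma$ of the graph, where $b_\gamma\in H_1(\Om;\Z)$ and $a_\gamma\in G_N$ are the sums along $\gamma$. Each of these conditions holds for $\rho_j$ when $j$ is large. The subgroup of $H_1(\Om;\Z)$ generated by all the $b_\gamma$ is generated by finitely many of them. So the restriction of $\rho_j$ to this subgroup is eventually independent of $j$, and from then on $\rho_j$ satisfies all the conditions.

\medskip\noindent\emph{Case 3: only finitely many equations of $\mathcal E$ have $b_{il}\ne1$.} This includes simply connected domains. Let $\mathcal E_0$ consist of the equations with $b_{il}=1$. Choose a root in each connected component of $\mathcal E_0$, and let $i_*$ be the root of the component of $i$. Following a path from $i_*$ to $i$, we find $c_i\in G_N$ such that
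\begin{equation}\label{root}
g_i^j=g_{i_*}^jc_i\qquad\text{for all large }j.
\end{equation}
It follows that $c_la_{il}=c_i$ for every equation of $\mathcal E_0$. Fix $j$ so large that the finitely many equations of $\mathcal E\setminus\mathcal E_0$ hold, and that \eqref{root} holds for the indices appearing in them. Then $\rho_j$ and the labels $g_i:=g^j_{i_*}c_i$ solve $\mathcal E$.

\medskip\noindent\emph{Case 4: $n=2$.} We change the frame so that Case 3 applies. The sets $C_i$ have finite total perimeter in $\R^2$. By slicing, almost every horizontal or vertical line meets $\bigcup_i\partial^*C_i$ in a finite set, and meets the density-one points of only finitely many $C_i$ in positive length. Take a square grid made of such lines, so fine that $\widehat Q\subset\widehat Q_i$ whenever a square $Q$ meets $Q_i$. Choose a section $\tau_Q$ over each such $\widehat Q$.

Replace $C_i$ with the non-null sets $C_i\cap Q$, with charts $(Q,\tau_Q,B_i,s_i)$. If $\tau_Q=b\tau_i$, give $C_i\cap Q$ the label $\rho_j(b)g_i^j$. The liftings $\varphi_{\rho_j,g^j}$ do not change. An equation holds exactly when the lifting does not jump on the corresponding interface. So a new equation between parts of $C_i$ and $C_l$ is equivalent to $(E_{il})$ if $i\ne l$, and it is always true if $i=l$. Hence (a) and (b) of Theorem \ref{thm:comp} remain valid.

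In the new frame, an equation involves a nontrivial element of $G_\Om$ only if its two pieces lie in different squares. Their interface is then contained in the grid lines. By the choice of the lines and (P1), both pieces are parts of the same $C_i$, and only finitely many $i$ occur. So there are finitely many such equations, and Case 3 concludes the proof. \qed

\end{document}
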